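\documentclass[11pt,reqno,letterpaper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}

\begin{document}

\title[The Hausdorff--Young inequality on binary cubes]{A doubling proof of the sharp Hausdorff--Young inequality on binary cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Crmari\'{c}, Kova\v{c}, and Shiraki determined all exponents for which the Hausdorff--Young inequality holds with constant $1$ for functions supported in $\{0,1\}^d$. The core of their work is a two-point inequality, obtained from a differential equation with the help of a computer. We prove this inequality in a few lines, without differentiating anything: we take the tensor square of a maximizer, swap two of its four values, and apply Minkowski's inequality. This gives a short and self-contained proof of the full theorem. In an independent supplement we also shorten the proof of the companion convolution inequality.
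\end{abstract}

\maketitle

\section{Introduction}

Since the work of Bonami \cite{Bon70} and Beckner \cite{Bec75}, a standard way to prove a dimension-free estimate has been to establish it for functions on two points and then to add one coordinate at a time. The second step is usually routine, while the first one can require long computations. Such is the case with the sharp Fourier inequalities on binary cubes found by Crmari\'{c}, Kova\v{c}, and Shiraki \cite{CKS25}. We show that, for their main theorem, the routine step already proves the two-point inequality, once it is combined with a symmetry of the two-dimensional problem.

\subsection{The Hausdorff--Young inequality}
Let $\T=\R/\Z$. For a finitely supported $f\colon\Z^d\to\C$ and for $g\in\textup{L}^1(\T^d)$ we put
\[ \widehat{f}(\xi) := \sum_{x\in\Z^d} f(x) e^{-2\pi i x\cdot\xi}, \qquad
\widehat{g}(x) := \int_{\T^d} g(\xi) e^{-2\pi i x\cdot\xi} \,\textup{d}\xi. \]
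Primes denote conjugate exponents, and $\binom{q}{q/2}$ stands for $\Gamma(q+1)/\Gamma(q/2+1)^2$. Our goal is a new proof of the following result.

\begin{theorem}[{\cite[Theorem 1]{CKS25}}]\label{thm:main}
For $p,q\in[1,\infty]$, each of the three statements below implies the other two.
\begin{enumerate}
\item\label{it1} For all $d\in\N$ and all $f\colon\Z^d\to\C$ vanishing outside $\{0,1\}^d$,
\begin{equation}\label{eq:HY}
\|\widehat{f}\|_{\textup{L}^q(\T^d)} \leq \|f\|_{\ell^p(\{0,1\}^d)}.
\end{equation}
\item\label{it2} For all $d\in\N$ and all $g\in\textup{L}^{q'}(\T^d)$,
\[ \big\|\widehat{g}|_{\{0,1\}^d}\big\|_{\ell^{p'}(\{0,1\}^d)} \leq \|g\|_{\textup{L}^{q'}(\T^d)}. \]
\item\label{it3} We have
\begin{equation}\label{eq:range}
\frac{1}{p} \geq
\begin{cases}
1/2 & \text{if } 1\leq q<2, \\[1mm]
\frac{1}{q}\log_2\binom{q}{q/2} & \text{if } 2\leq q<\infty, \\[1mm]
1 & \text{if } q=\infty.
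\end{cases}
\end{equation}
\end{enumerate}
\end{theorem}

The theorem grew out of sharp bounds on additive energies. Kane and Tao \cite{KT17} settled the case $q=4$. De Dios Pont, Greenfeld, Ivanisvili, and Madrid \cite{DGIM23} treated even integers $q\leq20$, and Kova\v{c} \cite{Kov23} treated all even integers. Each of these papers, as well as \cite{CKS25}, reduces the problem to a two-point inequality and then attacks it with calculus. For real $q$, the argument in \cite{CKS25} passes through Legendre functions to a second-order differential equation, which is checked in Mathematica. It then combines expansions at the extremal points, estimates for the gamma function, and a count of the zeros of a coefficient of that equation. The resulting inequality was recently used by Crmari\'{c} and Rup\v{c}i\'{c} \cite{CR26} as an input for nonlinear estimates. We know of no other proof of it.

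Throughout the paper, $z$ and $w$ are independent variables on the unit circle, and $\|\cdot\|_q$ is the $\textup{L}^q$-norm with respect to the uniform probability measure in all variables that appear. We prove the two-point inequality in the following form, which assumes no relation between the exponents other than $p\leq q$.

\begin{lemma}\label{lm:twopoint}
Let $1\leq p\leq q<\infty$. The smallest constant $C$ such that
\begin{equation}\label{eq:twopoint}
\|a+bz\|_q \leq C \big(|a|^p+|b|^p\big)^{1/p} \quad\text{for all } a,b\in\C
\end{equation}
is $\max\{1,\,2^{-1/p}\|1+z\|_q\}$.
\end{lemma}

In other words, either $(1,0)$ or $(1,1)$ is a maximizer. To see why, take any maximizer $(\alpha,\beta)$ with positive entries. Its tensor square is a maximizer in two dimensions. Reversing one row,
\[ \begin{pmatrix} \alpha^2 & \alpha\beta \\ \alpha\beta & \beta^2 \end{pmatrix}
\ \longmapsto\
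\begin{pmatrix} \alpha^2 & \alpha\beta \\ \beta^2 & \alpha\beta \end{pmatrix}, \]
turns out to change neither side of \eqref{eq:HY}. The columns of a two-dimensional maximizer must be maximizers, and the second column is now constant.

The idea of applying a symmetry to the tensor square of a maximizer and then invoking Minkowski's inequality is due to Lieb \cite{Lie90}, who used a rotation to show that certain maximizers are Gaussian. Reversing the coefficients of a polynomial without changing its modulus on the circle is a familiar device as well, for instance in the theory of Mahler measure; see \cite{Van03} for the Mahler measure of $a+bz+cw+dzw$. What appears to be new is that this reversal can replace Lieb's rotation on the binary cube. Sections \ref{sec:thm} and \ref{sec:lemma} contain the complete proof of Theorem \ref{thm:main}.

\subsection{Young's convolution inequality}
The remaining two sections are a supplement, independent of the above. They concern the other theorem of \cite{CKS25}, which was also discovered by Beltran, Ivanisvili, Madrid, and Patil \cite{BIMP25}.

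\begin{theorem}[\cite{CKS25,BIMP25}]\label{thm:Young}
Let $p,q\in[1,\infty]$. The inequality
\begin{equation}\label{eq:Young}
\|f\ast g\|_{\ell^q(\Z^d)} \leq \|f\|_{\ell^p(\Z^d)} \|g\|_{\ell^p(\Z^d)}
\end{equation}
holds for all $d\in\N$ and all $f,g\colon\Z^d\to\C$ vanishing outside $\{0,1\}^d$ if and only if
\begin{equation}\label{eq:rangeYoung}
\frac{1}{p} \geq
\begin{cases}
\frac{1}{2q}\log_2(2^q+2) & \text{if } 1\leq q<\infty, \\[1mm]
1/2 & \text{if } q=\infty.
\end{cases}
\end{equation}
\end{theorem}

Here the difficulty lies in a four-point inequality.

\begin{lemma}\label{lm:fourpoint}
If $p,q\in[1,\infty)$ satisfy \eqref{eq:rangeYoung}, then for all $\alpha_0,\alpha_1,\beta_0,\beta_1\geq0$ we have
\begin{equation}\label{eq:fourpoint}
(\alpha_0\beta_0)^q + (\alpha_0\beta_1+\alpha_1\beta_0)^q + (\alpha_1\beta_1)^q
\leq \big((\alpha_0^p+\alpha_1^p)(\beta_0^p+\beta_1^p)\big)^{q/p}.
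\end{equation}
\end{lemma}

Its proof is computer-assisted in \cite{CKS25}, while \cite{BIMP25} gives a proof by hand that takes several pages of derivative analysis. We observe that a one-variable comparison, which handles a special case in \cite{CKS25}, gives the general case when it is used twice.

\section{Proof of Theorem \ref{thm:main} assuming Lemma \ref{lm:twopoint}}\label{sec:thm}

Since $\int_{\T^d}\widehat{f}g=\sum_x f(x)\widehat{g}(x)$, statements \eqref{it1} and \eqref{it2} both say that this bilinear form is bounded by $\|f\|_{\ell^p}\|g\|_{\textup{L}^{q'}}$. It remains to compare \eqref{it1} with \eqref{it3}. For finite $q$, the beta integral and the duplication formula \cite[5.12.2 and 5.5.5]{NIST} give
\[ \|1+z\|_q^q = \frac{2^{q+1}}{\pi}\int_0^{\pi/2}\cos^q t\,\textup{d}t
= \frac{2^q\,\Gamma((q+1)/2)}{\sqrt{\pi}\,\Gamma(q/2+1)} = \binom{q}{q/2}, \]
while $\|1+z\|_\infty=2$. Hence, for $q\in[2,\infty]$, condition \eqref{eq:range} reads
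\begin{equation}\label{eq:range2}
\|1+z\|_q \leq 2^{1/p}.
\end{equation}

\subsection{Necessity of the condition on \texorpdfstring{$p,q$}{p,q}}
Let $d=1$. Testing \eqref{eq:HY} on $f(0)=f(1)=1$ gives \eqref{eq:range2}, which settles the case $q\geq2$. For $q<2$, test it on $f(0)=1$, $f(1)=\varepsilon\in(0,1)$. Parseval's identity for the series $(1+\varepsilon z)^{1/2}=1+\varepsilon z/2+\cdots$ yields
\[ 1+\frac{\varepsilon^2}{4} \leq \big\|(1+\varepsilon z)^{1/2}\big\|_2^2 = \|1+\varepsilon z\|_1 \leq \|1+\varepsilon z\|_q \leq \|f\|_{\ell^p} \leq 1+\varepsilon^p, \]
where $\varepsilon^\infty=0$. Letting $\varepsilon\to0^+$ we obtain $p\leq2$.

\subsection{Sufficiency of the condition on \texorpdfstring{$p,q$}{p,q}}
We isolate the usual step that adds one coordinate, because it will be needed again in the next section. It does not depend on Lemma \ref{lm:twopoint}.

\begin{lemma}\label{lm:step}
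Let $1\leq p\leq q<\infty$ and let $C$ be any constant for which \eqref{eq:twopoint} holds. If $U$ and $V$ are trigonometric polynomials in variables other than $z$, then
\[ \|U+Vz\|_q^p \leq C^p \big(\|U\|_q^p+\|V\|_q^p\big). \]
\end{lemma}

\begin{proof}
Integrate first in $z$ using \eqref{eq:twopoint}, and then apply Minkowski's inequality in $\textup{L}^{q/p}$:
\[ \|U+Vz\|_q^p \leq C^p \big\| |U|^p+|V|^p \big\|_{q/p} \leq C^p \big(\|U\|_q^p+\|V\|_q^p\big). \qedhere \]
\end{proof}

Assume \eqref{eq:range}. If $q=\infty$, then $p=1$ and \eqref{eq:HY} is the triangle inequality. If $q<2$, then $\|\widehat{f}\|_q\leq\|\widehat{f}\|_2=\|f\|_{\ell^2}\leq\|f\|_{\ell^p}$.

Now let $2\leq q<\infty$. From \eqref{eq:range2} we get $2^{1/p}\geq\|1+z\|_2=2^{1/2}$, so $p\leq2\leq q$. By Lemma \ref{lm:twopoint} and \eqref{eq:range2}, inequality \eqref{eq:twopoint} holds with $C=1$, and this is \eqref{eq:HY} for $d=1$. For $d\geq2$ put $f_j:=f(\cdot,j)$ and $z=e^{-2\pi i\xi_d}$, so that $\widehat{f}=\widehat{f_0}+\widehat{f_1}z$. Lemma \ref{lm:step} and induction on $d$ give
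\[ \|\widehat{f}\|_q^p \leq \|\widehat{f_0}\|_q^p+\|\widehat{f_1}\|_q^p \leq \|f_0\|_{\ell^p}^p+\|f_1\|_{\ell^p}^p = \|f\|_{\ell^p}^p. \]

\section{Proof of Lemma \ref{lm:twopoint}}\label{sec:lemma}

By rotation invariance,
\begin{equation}\label{eq:rotation}
\|a+bw\|_q \text{ depends only on } |a| \text{ and } |b|.
\end{equation}
Let $C$ be the smallest constant in \eqref{eq:twopoint}. The choices $(a,b)=(1,0)$ and $(1,1)$ show that $C$ is at least the claimed value. By \eqref{eq:rotation}, homogeneity, and compactness, there exist $\alpha,\beta\geq0$ such that
\[ \alpha^p+\beta^p=1 \quad\text{and}\quad \|\alpha+\beta z\|_q=C. \]
If $\alpha\beta=0$, then $C=1$ and we are done, so suppose that $\alpha\beta>0$.

Since $\alpha$ and $\beta$ are real, $|\alpha+\beta z|=|\beta+\alpha z|$ on the unit circle. Applying \eqref{eq:rotation} to the integral in $w$, for each fixed $z$, justifies the third equality in
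\begin{align*}
C^2 & = \|(\alpha+\beta z)(\alpha+\beta w)\|_q \\
& = \|\alpha(\alpha+\beta z)+\beta(\alpha+\beta z)w\|_q \\
& = \|\alpha(\alpha+\beta z)+\beta(\beta+\alpha z)w\|_q \\
& = \|(\alpha^2+\beta^2w)+\alpha\beta(1+w)z\|_q.
\end{align*}
Raise this to the power $p$, use Lemma \ref{lm:step}, divide by $C^p$, and then use \eqref{eq:twopoint}:
\begin{align*}
C^p & \leq \|\alpha^2+\beta^2w\|_q^p + \alpha^p\beta^p\|1+w\|_q^p \\
& \leq C^p(\alpha^{2p}+\beta^{2p}) + \alpha^p\beta^p\|1+w\|_q^p.
\end{align*}
As $1-\alpha^{2p}-\beta^{2p}=2\alpha^p\beta^p>0$, we conclude that $2C^p\leq\|1+w\|_q^p$. This proves Lemma \ref{lm:twopoint}, and with it Theorem \ref{thm:main}. \qed

\begin{remark}
The argument also finds the best constant when \eqref{eq:range} fails. For all $1\leq p\leq q<\infty$, the norm of $f\mapsto\widehat{f}$ from $\ell^p(\{0,1\}^d)$ to $\textup{L}^q(\T^d)$ equals
\[ \max\bigg\{1,\ 2^{-1/p}\binom{q}{q/2}^{1/q}\bigg\}^d. \]
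The upper bound comes from Lemma \ref{lm:twopoint} and the same induction. It is attained by a point mass or by the indicator function of the whole cube.
\end{remark}

\section{Proof of Theorem \ref{thm:Young} assuming Lemma \ref{lm:fourpoint}}

This reduction is standard; we follow \cite[Section 2]{BIMP25}.

\subsection{Necessity of the condition on \texorpdfstring{$p,q$}{p,q}}
When $f$ and $g$ are both the indicator function of $\{0,1\}\subset\Z$, inequality \eqref{eq:Young} becomes $\|(1,2,1)\|_{\ell^q}\leq2^{2/p}$, which is \eqref{eq:rangeYoung}.

\subsection{Sufficiency of the condition on \texorpdfstring{$p,q$}{p,q}}
For $q=\infty$ we use the Cauchy--Schwarz inequality and $\|\cdot\|_{\ell^2}\leq\|\cdot\|_{\ell^p}$. For finite $q$, condition \eqref{eq:rangeYoung} makes $p$ finite too, and we induct on $d$, starting from the trivial case $d=0$. Put $f_j:=f(\cdot,j)$, $g_j:=g(\cdot,j)$, $\alpha_j:=\|f_j\|_{\ell^p}$, and $\beta_j:=\|g_j\|_{\ell^p}$. The slices of $f\ast g$ at heights $0,1,2$ are
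\[ f_0\ast g_0, \qquad f_0\ast g_1+f_1\ast g_0, \qquad f_1\ast g_1, \]
and all other slices vanish. By the triangle inequality and the induction hypothesis, $\|f\ast g\|_{\ell^q}^q$ is at most the left side of \eqref{eq:fourpoint}. The right side of \eqref{eq:fourpoint} equals $\|f\|_{\ell^p}^q\|g\|_{\ell^p}^q$.

\section{Proof of Lemma \ref{lm:fourpoint}}

For $s\geq1$ and $t\in\R$ define
\[ \Phi(s,t) := \Big(2\cosh\frac{t}{s}\Big)^s-2^s. \]
This function, the comparison below, and the splitting of its proof at $s=2$ all come from the treatment of the case $\alpha_0\beta_0=\alpha_1\beta_1$ in \cite[Section 9]{CKS25}. We include a short verification.

\begin{lemma}\label{lm:Phi}
If $m\geq2$ and $1\leq s\leq m$, then $\Phi(s,t)\leq\Phi(m,t)$ for all $t\in\R$.
\end{lemma}

\begin{proof}
Both sides are even in $t$ and vanish at $t=0$, so it suffices to compare their $t$-derivatives for $t>0$. With $y:=e^{-2t/s}\in(0,1)$ we have
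\[ \Psi(s) := e^{-t}\partial_t\Phi(s,t) = (1+y)^{s-1}(1-y). \]
For $1\leq s\leq2$, two applications of the weighted AM--GM inequality give
\[ \Psi(s) = (1-y)^{2-s}(1-y^2)^{s-1} \leq 1-(2-s)y-(s-1)y^2 \leq 1-y^s = 1-e^{-2t} = \Psi(2). \]
For $s\geq2$ we use $\textup{d}y/\textup{d}s=(y/s)\ln(1/y)$ and $\ln(1/y)\leq\sinh\ln(1/y)=(1-y^2)/(2y)$ to get
\begin{align*}
\frac{\Psi'(s)}{\Psi(s)} & = \ln(1+y) + \Big(\frac{1}{1+y}-\frac{2}{s(1-y^2)}\Big)\, y\ln\frac{1}{y} \\
& \geq \ln(1+y) - \frac{y^2}{1-y^2}\ln\frac{1}{y} \geq \ln(1+y)-\frac{y}{2} > 0.
\end{align*}
Thus $\Psi(s)\leq\Psi(m)$ in either case.
\end{proof}

Put $m:=2q/p$. Condition \eqref{eq:rangeYoung} says that $2^q+2\leq2^m$, so $m\geq2$ and $m\geq q$. By continuity and homogeneity we may assume that $\alpha_0\alpha_1\beta_0\beta_1=1$ and write
\[ \alpha_0\beta_1=e^{u/q}, \quad \alpha_1\beta_0=e^{-u/q}, \quad \alpha_0\beta_0=e^{v/q}, \quad \alpha_1\beta_1=e^{-v/q}. \]
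Let $X:=(2\cosh(u/m))^2$ and $Y:=(2\cosh(v/m))^2$. Then
\[ (\alpha_0^p+\alpha_1^p)(\beta_0^p+\beta_1^p) = 2\cosh\frac{2u}{m}+2\cosh\frac{2v}{m} = X+Y-4. \]
By Lemma \ref{lm:Phi} with $s=q$ and with $s=1$, the left side of \eqref{eq:fourpoint} is
\begin{align*}
\Phi(q,u)+\Phi(1,v)+2^q+2 & \leq \Phi(m,u)+\Phi(m,v)+2^m \\
& = X^{m/2}+Y^{m/2}-4^{m/2} \leq (X+Y-4)^{m/2}.
\end{align*}
The last step holds because $x\mapsto x^{m/2}$ is convex and $X,Y\geq4$. The final expression is the right side of \eqref{eq:fourpoint}. \qed

\end{document}
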